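\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\Pp}{P^{\perp}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Sess}{\mathrm{Sp}_{\mathrm{ess}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The critical contrast on rough scatterers]{Volume integral equations at the critical contrast: continuous boundaries and the dimension threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

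\begin{abstract}
We study the volume integral equation of electromagnetic scattering by a homogeneous body of relative permittivity $-1$, when the boundary need not have a tangent plane anywhere. We prove that in $\R^3$ the equation fails to be Fredholm for every domain with continuous boundary, every star-shaped body and every body of revolution. In $\R^d$, it suffices that the characteristic function of the body has bounded variation in $d-2$ directions near one point of the interface. We also find the exact threshold for the size of the interface: the Fredholm property forces its Hausdorff dimension to exceed $d-1$ by an amount depending only on $d$ and the spectral gap, and for $d\ge3$ it holds for interfaces of dimension arbitrarily close to $d-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The volume integral equation (VIE) for the time-harmonic Maxwell equations uses neither traces nor normal vectors, so it makes sense for any bounded measurable scatterer. Its spectral analysis, however, usually passes through the boundary. Costabel, Darrigrand and Sakly \cite{CDS12,CDS15} expressed the essential spectrum of the electric volume integral operator on a Lipschitz domain in terms of that of the double layer operator. In two dimensions they also proved that the set of critical permittivities, those for which the VIE is not Fredholm, is invariant under $\epsilon_r\mapsto1/\epsilon_r$ away from $\epsilon_r=0$.

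The fixed point $\epsilon_r=-1$ of this symmetry is the permittivity of the perfect lens and the accumulation point of the surface plasmon resonances. On a smooth interface it is the only negative critical value, and corners widen it to an interval \cite{CS85,BCC12}. The loss of regularity that occurs at this value has been studied in detail for smooth interfaces \cite{Ola,Nguyen,CPP,Vinoles}. For the sign-changing problem on Lipschitz interfaces see \cite{BP}, and for a class of non-Lipschitz boundaries see \cite{Ruiz}. The usual explanation of the criticality of $-1$ is that a flat interface carries surface waves of arbitrarily short wavelength. This argument needs a tangent plane. It says nothing about the standard models of rough surfaces, such as graphs of Weierstrass or fractional Brownian functions, and one may ask whether roughness on all scales restores well-posedness.

In this paper we show that in three dimensions no roughness described by a height function can do so: the value $-1$ is critical for every domain with continuous boundary, see Corollary~\ref{C:3D}. This is a case of Theorem~\ref{T:BV}, which in $\R^d$ asks for bounded variation in $d-2$ directions and for nothing in the other two. We then determine how large the interface of a well-posed problem has to be. Its Hausdorff dimension is strictly greater than $d-1$ near each of its points (Theorem~\ref{T:dim}), and for $d\ge3$ the number $d-1$ cannot be increased (Theorem~\ref{T:example}). The consequences for the Maxwell system are collected in Corollary~\ref{C:Maxwell}.

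The proof of Theorem~\ref{T:BV} does not construct surface waves. It shows that the Fredholm property would upgrade bounded variation in $d-2$ directions to bounded variation in all directions. Rescalings of a rough interface may oscillate, so we take their limits in the sense of homogenization. For this we adapt the method of Murat and Tartar \cite{MT}; periodic sign-changing media were homogenized in \cite{BR}. Limits that depend on only two variables inherit the duality of Keller and Dykhne \cite{Keller,Dykhne}, which also underlies the symmetry theorems of \cite{BCC14,CDS15}. At $\epsilon_r=-1$ this duality is a complex structure, and an index theorem then prevents the limit from changing sign. The last step is modeled on the principle that media with different topological indices cannot be joined without closing a spectral gap, see \cite{LT,DZ} for curved interfaces between topological insulators.

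Theorem~\ref{T:dim} is in the spirit of the theorems of Bishop and Jones \cite{BJ} and David \cite{David} on uniformly non-flat sets, but it needs no topological hypothesis. The example in Theorem~\ref{T:example} is a hierarchical arrangement of spheres, a device familiar in the theory of composites \cite{Milton}, and its analysis uses the comparison of interior and exterior energies on which the method of \cite{BCC12} is based. We do not settle the case of continuous boundaries in dimension $d\ge4$, and we do not find the optimal relation between the spectral gap and the Hausdorff dimension.

\section{The volume integral equation}\label{S:VIE}

Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded measurable set of positive measure, with characteristic function $\chi$. The \emph{interface} $\Gamma$ is the set of points all of whose neighborhoods meet both $\Omega$ and its complement in sets of positive measure. The \emph{essential boundary} $\partial_e\Omega$ is the set of points at which $\Omega$ has neither density $0$ nor density $1$. Thus $\partial_e\Omega\subset\Gamma\subset\partial\Omega$. The function $\chi$ is constant almost everywhere on any connected open set that does not meet $\Gamma$. In particular $\Gamma\ne\emptyset$.

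We write $L^2=L^2(\R^d;\C^d)$, with norm $\|\cdot\|$, and we denote by $u\cdot v$ the bilinear product in $\C^d$. Let $\GG$ be the closure of $\nabla C_0^\infty(\R^d)$ in $L^2$. The orthogonal projection $P$ onto $\GG$ is the Fourier multiplier $\xi\xi^\top/|\xi|^2$, and we put $\Pp=\Id-P$. We recall that the commutator $[P,\varphi]$ is compact for $\varphi\in C_0^\infty(\R^d)$. If $g_0$ is the fundamental solution of $-\Delta$, the static volume integral operator is
\[
 A_0E=-\nabla\Div g_0*(\chi E)\big|_\Omega=\chi P\chi E,\qquad E\in L^2(\Omega)^d .
\]
It is selfadjoint, with $0\le A_0\le\Id$. Its essential spectrum $\Sess(A_0)$ is the set of $\lambda$ for which $\lambda\Id-A_0$ is not Fredholm.

\subsection{The Maxwell system}
Let $d=3$, let $\epsilon_r,\mu_r\in\C$ be the relative permittivity and permeability of $\Omega$, and let $g_k(x)=e^{ik|x|}/(4\pi|x|)$. The VIE for the fields $(E,H)\in L^2(\Omega)^6$ generated by an incident field $(E^0,H^0)$ is
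\begin{equation}\label{E:VIE}
\begin{aligned}
 E-(\epsilon_r-1)(\nabla\Div+k^2)g_k*(\chi E)-ik(\mu_r-1)\curl g_k*(\chi H)&=E^0,\\
 H-(\mu_r-1)(\nabla\Div+k^2)g_k*(\chi H)+ik(\epsilon_r-1)\curl g_k*(\chi E)&=H^0 .
\end{aligned}
\end{equation}
The kernels $g_k$, $\nabla g_k$ and $\nabla^2(g_k-g_0)$ are weakly singular. Hence the operator of \eqref{E:VIE} has the form
\begin{equation}\label{E:diag}
 \begin{pmatrix}\Id+(\epsilon_r-1)A_0&0\\0&\Id+(\mu_r-1)A_0\end{pmatrix}+K(k),
\end{equation}
where $K(k)$ is compact, depends analytically on $k\in\C$, and vanishes at $k=0$. The value $-1$ is therefore critical exactly when the \emph{gap}
\[
 \gamma(\Omega)=\dist\big(\tfrac12,\Sess(A_0)\big)\in[0,\tfrac12]
\]
is zero. We study this quantity in any dimension.

\subsection{The scalar problem}
For a bounded measurable scalar or matrix function $a$ we set
\[
 L_a=Pa\big|_{\GG}:\GG\to\GG .
\]
This is the operator $-\Div a\nabla$ in the energy space. Let
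\[
 \sigma=1-2\chi .
\]
If $R:\GG\to L^2(\Omega)^d$ is the restriction, then $A_0=RR^*$ and $L_\sigma=\Id-2R^*R$. Outside zero, $RR^*$ and $R^*R$ have the same spectrum and the same essential spectrum. Thus $\gamma(\Omega)>0$ if and only if $L_\sigma$ is Fredholm.

We will use the following estimate on open sets $V\subset\R^d$:
\begin{equation}\label{E:local}
 \gamma\|\nabla u\|\le\|P(\sigma\nabla u)\|\qquad\text{for all }u\in C_0^\infty(V).
\end{equation}
It involves only the values of $\sigma$ on $V$. It is preserved, with the same constant, by translations, by dilations and by convergence of $\sigma$ in $L^1_{\rm loc}(V)$.

\begin{lemma}\label{L:local}
If $\gamma=\gamma(\Omega)>0$, then \eqref{E:local} holds in every sufficiently small ball $V$.
\end{lemma}
\begin{proof}
The essential spectrum of $L_\sigma$ does not meet $(-2\gamma,2\gamma)$, so its spectral projection $\Pi$ for $[-\frac32\gamma,\frac32\gamma]$ has finite rank. If $E\in\GG$ is supported in a set of sufficiently small measure, then $\|\Pi E\|\le\frac13\|E\|$. Hence $\|L_\sigma E\|\ge\frac32\gamma\|E-\Pi E\|\ge\gamma\|E\|$.
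\end{proof}

The next lemma is the classical argument with surface waves.

\begin{lemma}\label{L:flat}
Let $V$ be open and connected. If $\sigma\in BV(V)$ takes only the values $\pm1$ and satisfies \eqref{E:local} with some $\gamma>0$, then $\sigma$ is constant almost everywhere.
\end{lemma}
\begin{proof}
Otherwise the set $\{\sigma=1\}$ has a point of its reduced boundary in $V$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, the dilations of $\sigma$ about this point converge in $L^1_{\rm loc}$ to a function which in suitable coordinates is $\sigma_\infty=\operatorname{sign}x_d$. Then \eqref{E:local} holds for $\sigma_\infty$ in $\R^d$, so $L_{\sigma_\infty}$ is injective. But let $u$ have the partial Fourier transform $\varphi(\xi)e^{-|\xi||x_d|}$, with $0\ne\varphi\in C_0^\infty(\R^{d-1}\setminus\{0\})$. Then $\nabla u\in\GG$ and $\Div(\sigma_\infty\nabla u)=0$, a contradiction.
\end{proof}

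\section{Analysis of partially regular interfaces}\label{S:BV}

\begin{theorem}\label{T:BV}
Let $\Omega\subset\R^d$ be bounded and measurable, and let $x_0\in\Gamma$. Assume that in some $C^1$ coordinates $(y_1,\dots,y_d)$ near $x_0$ the distributions $\partial\chi/\partial y_j$, $3\le j\le d$, are measures. Then $\frac12\in\Sess(A_0)$.
\end{theorem}

For $d=2$ the assumption is void. For $d=3$ it concerns a single derivative, and it follows from monotonicity.

\begin{corollary}\label{C:3D}
Let $\Omega\subset\R^3$ be bounded and measurable, of positive measure. Then $\frac12\in\Sess(A_0)$ in each of the following cases.
\begin{itemize}
\item[(i)] Near one point of its boundary, $\Omega$ is the region below the graph of a continuous function.
\item[(ii)] $\Omega$ is star-shaped with respect to a point.
\item[(iii)] $\Omega$ is invariant under the rotations about an axis.
\end{itemize}
\end{corollary}
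\begin{proof}
In case (i) take for $y_3$ the height, and in case (ii) the distance to the center. Then $\partial\chi/\partial y_3$ is a nonpositive distribution, hence a measure. In case (iii) take for $y_3$ the angle of rotation, so that $\partial\chi/\partial y_3=0$. In the last two cases $\Gamma$ contains a point away from the center or the axis, because the complement of a point or a line in $\R^3$ is connected.
\end{proof}

The proof of the theorem occupies the rest of this section. We first describe the limits of rescaled media, and then show that a limit depending on two variables cannot change sign.

\subsection{Limits of rescaled media}
For a bounded scalar function $b$ put
\[
 M_b=\Pp+Pb:L^2\to L^2 .
\]
This operator is triangular with respect to $\GG\oplus\GG^\perp$, with diagonal entries $L_b$ and $\Id$. It is therefore invertible if and only if $L_b$ is.

Let $b_n$ be complex-valued functions such that
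\begin{equation}\label{E:bn}
\begin{gathered}
 \sup_n\big(\|b_n\|_{L^\infty}+\|M_{b_n}^{-1}\|\big)<\infty,\\
 \text{on each compact set, $b_n$ takes only the values $\pm1$ for large $n$.}
\end{gathered}
\end{equation}
We call a sequence $E_n\in L^2$ \emph{admissible} if $M_{b_n}E_n$ converges in norm, that is, if both $\Pp E_n$ and $Pb_nE_n$ do.

\begin{lemma}\label{L:H}
Assume \eqref{E:bn}. After passing to a subsequence, there is a bounded real symmetric matrix function $a$ with the following properties.
\begin{itemize}
\item[(i)] Every admissible sequence has a weak limit $E$, and $b_nE_n\wto aE$.
\item[(ii)] $\Pp+Pa$ is invertible and $M_{b_n}^{-1}\to(\Pp+Pa)^{-1}$ weakly. In particular $L_a$ is invertible and $L_{b_n}^{-1}\to L_a^{-1}$ weakly.
\item[(iii)] For almost every $x$, the matrix $a(x)$ is positive definite or negative definite.
\end{itemize}
\end{lemma}
\begin{proof}
Choose the subsequence so that $M_{b_n}^{-1}\to X$ and $b_nM_{b_n}^{-1}\to Y$ in the weak operator topology. Then $\Pp X+PY=\Id$. If $M_{b_n}E_n\to F$, then $E_n\wto XF$ and $b_nE_n\wto YF$. The space
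\[
 \SS=\{(XF,YF)\mid F\in L^2\}
\]
of all such limits is closed in $L^2\times L^2$, and
\begin{equation}\label{E:S}
 \|E\|+\|D\|\le C\|\Pp E+PD\|\qquad\text{for }(E,D)\in\SS .
\end{equation}
For $\varphi\in C_0^\infty(\R^d)$ we have
\[
 M_{b_n}(\varphi E_n)=\varphi M_{b_n}E_n+[P,\varphi](b_nE_n-E_n).
\]
Since the commutator is compact, $\varphi E_n$ is admissible whenever $E_n$ is. So is its complex conjugate, because $b_n$ is eventually real on the support of $\varphi$. Thus $\SS$ is invariant under multiplication by $\varphi$ and, being closed, under complex conjugation. Moreover
\begin{equation}\label{E:sym}
 \int E\cdot D'\,dx=\int E'\cdot D\,dx\qquad\text{for }(E,D),(E',D')\in\SS .
\end{equation}
Indeed, for two admissible sequences the expression
\[
 \int E_n\cdot b_nE'_n\,dx=\int PE_n\cdot Pb_nE'_n\,dx+\int\Pp E_n\cdot\Pp b_nE'_n\,dx
\]
is symmetric, and each integral on the right contains a factor that converges in norm.

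Let $(E,D)\in\SS$ be real, and let $x$ be a Lebesgue point of $(E,D)$ in the $L^2$ sense. Put $e=E(x)$ and $f=D(x)$. We apply \eqref{E:S} to $\varphi((\cdot-x)/r)(E,D)$, rescale, and let $r\to0$. This gives the inequality \eqref{E:S} for the pair $(\varphi e,\varphi f)$. Replacing $\varphi(y)$ by $\exp(it\,\xi\cdot y)\varphi(y)$ and letting $t\to\infty$, we obtain
\[
 |e|+|f|\le C\big(|e-(\xi\cdot e)\xi|+|\xi\cdot f|\big)\qquad\text{for all unit vectors }\xi\in\R^d .
\]
With $\xi$ orthogonal to $f$, and then with $\xi$ parallel to $e$, this yields
\begin{equation}\label{E:pointwise}
 |f|\le C|e|,\qquad |e|^2\le C|e\cdot f| .
\end{equation}
Taking real and imaginary parts, we see that $\|D\|\le C\|E\|$ on all of $\SS$. Since $F=\Pp XF+PYF$, the operator $X$ is bounded from below.

To see that $X$ is onto, let $G\in L^2$ satisfy $\int G\cdot E\,dx=0$ for all $(E,D)\in\SS$. Put $(E_0,D_0)=(XPG,YPG)$. Then $E_0\in\GG$ and $D_0-G\in\GG^\perp$. By \eqref{E:sym}, for all $(E,D)\in\SS$,
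\[
 0=\int\big(E_0\cdot D-(D_0-G)\cdot E\big)dx=\int\big(E_0-(D_0-G)\big)\cdot(\Pp E+PD)\,dx .
\]
The last factor is an arbitrary element of $L^2$. Hence $E_0=D_0-G$, and both sides vanish by orthogonality. Now $E_0=0$ implies $D_0=0$, and so $G=0$.

Thus $\SS$ is the graph of the bounded operator $a=YX^{-1}$. It commutes with multiplication by test functions, so it is the multiplication by a bounded matrix function. This matrix is real because $\SS$ is invariant under conjugation, and symmetric by \eqref{E:sym}. As $\Pp+Pa=X^{-1}$, we have (i) and (ii). By \eqref{E:pointwise}, the form $e\cdot a(x)e$ has no zero on the unit sphere of $\R^d$, which is connected. This proves (iii).
\end{proof}

We now write $x=(x',x'')\in\R^2\times\R^{d-2}$ and $Jv=(-v_2,v_1,0,\dots,0)$. We denote by $a'$ the upper left $2\times2$ block of $a$.

\begin{lemma}\label{L:dual}
In addition to \eqref{E:bn}, assume that the $M_{b_n}^{-1}$ are uniformly bounded in the $L^q$ norm on $L^2\cap L^q$ for some $q>2$, and that for $3\le j\le d$ the total variation of $\partial_jb_n$ on each compact set tends to zero. Then the matrix $a$ of Lemma~\ref{L:H} depends only on $x'$, we have $\det a'=1$, and the operator $L_{a'}$ in $\R^2$ is invertible.
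\end{lemma}
\begin{proof}
Let $E_n=\varphi M_{b_n}^{-1}F$ with $F\in L^2\cap L^q$ and $\varphi\in C_0^\infty(\R^d)$. This sequence is admissible, bounded in $L^q$ and supported in a fixed compact set. The weak limits $E$ obtained in this way are dense in $L^2$.

Let $\tau_h$ be the translation by $h\in\{0\}\times\R^{d-2}$. By assumption $\tau_hb_n-b_n\to0$ in $L^1_{\rm loc}$, hence in $L^t_{\rm loc}$ for all finite $t$. H\"older's inequality gives
\begin{equation}\label{E:transl}
 \|b_n\tau_hE_n-\tau_h(b_nE_n)\|\to0,\quad\text{uniformly for bounded }h .
\end{equation}
Therefore $\tau_hE_n$ is admissible and $a\tau_hE=\tau_h(aE)$. By density, $a$ is independent of $x''$.

Let $\tilde E_n$ and $\tilde D_n$ be the convolutions of $E_n$ and $b_nE_n$ in the variable $x''$ with a fixed function in $C_0^\infty(\R^{d-2})$. (For $d=2$ no convolution is taken.) They converge weakly to $\tilde E$ and $a\tilde E$, where $\tilde E$ is the convolution of $E$. Their derivatives in $x''$ are bounded in $L^2$, the sequences $\Pp\tilde E_n$ and $P\tilde D_n$ converge in norm, and $b_n\tilde E_n-\tilde D_n\to0$ by \eqref{E:transl}. Since $b_n^2=1$ on the supports for large $n$, it follows that
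\begin{equation}\label{E:swap}
 \|b_nJ\tilde D_n-J\tilde E_n\|\to0 .
\end{equation}

We claim that $J\tilde D_n$ is admissible. As $\xi\cdot J\xi=0$, we have $PJ\tilde E_n=PJ\Pp\tilde E_n$, so $Pb_nJ\tilde D_n$ converges in norm by \eqref{E:swap}. For unit vectors $\omega\in\R^d$ and $v\in\C^d$ we have
\[
 |Jv-(\omega\cdot Jv)\omega|\le|\omega\cdot v|+C|\omega''|\,|v| ,
\]
because equality holds when $\omega''=0$ and both sides are Lipschitz in $\omega$. Take $\omega=\xi/|\xi|$. The convergence of $P\tilde D_n$ and the bound on the derivatives in $x''$ show that the $L^2$ norm of the Fourier transform of $\Pp J\tilde D_n$ on $\{|\xi|>t\}$ tends to zero as $t\to\infty$, uniformly in $n$. On $\{|\xi|\le t\}$ these Fourier transforms converge pointwise and boundedly, since the $\tilde D_n$ converge weakly and have a common compact support. Hence $\Pp J\tilde D_n$ converges in norm, and the claim is proved.

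Lemma~\ref{L:H}(i) and \eqref{E:swap} now give $aJa\tilde E=J\tilde E$. By density $aJa=J$. The upper left block of this identity reads $\det a'=1$.

Finally, apply the estimate $\|\nabla u\|\le C\|P(a\nabla u)\|$ to $u=v(x')\psi(x''/t)$, with test functions $v$ and $\psi$, and divide by $t^{(d-2)/2}$. As $t\to\infty$, the Fourier transforms concentrate on $\xi''=0$, and we obtain $\|\nabla v\|\le C\|L_{a'}\nabla v\|$ in $\R^2$. Being selfadjoint, $L_{a'}$ is invertible.
\end{proof}

\subsection{An index in two dimensions}
We use the index of a pair of projections, see \cite{ASS} for the orthogonal case. If $e$ and $f$ are bounded projections with compact difference, then $f:\im e\to\im f$ is Fredholm, with regularizer $e$. Its index is locally constant in the pair $(e,f)$ for the norm topology, because nearby projections are conjugate by an operator close to the identity.

\begin{proposition}\label{P:index}
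Let $a$ be a bounded real symmetric matrix function on $\R^2$ with $\det a=1$. If $L_a$ is invertible, then either $a$ is positive definite almost everywhere or $a$ is negative definite almost everywhere.
\end{proposition}
\begin{proof}
In $\R^2$ we have $J^2=-\Id$, and $J$ exchanges $\GG$ and $\GG^\perp$. From $aJa=J$ we get $(Ja)^2=-\Id$, so $\pi_a=\frac12(\Id-iJa)$ is a projection at each point. We first show that
\[
 T_a=\pi_a\big|_\GG:\GG\to\pi_aL^2
\]
is an isomorphism. Since $J\pi_a=\frac12(J+ia)$, the operator $-2iL_a^{-1}PJ$ is a left inverse of $T_a$. This left inverse is injective on $\pi_aL^2$. Indeed, if $F\in\pi_aL^2$ and $PJF=0$, then $F\in\GG$ and $aF=-iJF\in\GG^\perp$, so $L_aF=0$ and $F=0$.

Let $p$ be a smooth function on $\R^2$ whose values are orthogonal projections of rank one in an auxiliary space $\C^2$, and which is constant outside a disc. Its range is a line bundle $\mathcal E$ on the Riemann sphere $S^2$, and we choose $p$ so that $\deg\mathcal E\ne0$. Letting $p$ act on the second factor, we define a projection in $\GG\otimes\C^2$ by
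\begin{equation}\label{E:e}
 e(a,p)=T_a^{-1}pT_a=L_a^{-1}P(a-iJ)p=Pp+L_a^{-1}P(a-iJ)\Pp p .
\end{equation}
On $\GG\otimes\C^2$ the operator $\Pp p=-[P,p]$ is compact. We can therefore define
\[
 \iota(a,p)=\operatorname{ind}\big(e(\Id,p):\im e(a,p)\to\im e(\Id,p)\big).
\]

Let $y$ be a Lebesgue point of $a$ and $a_r=a(y+r\,\cdot)$. The function $p_{y,r}=p((\cdot-y)/r)$ depends continuously on $(y,r)$ in the uniform norm. By a change of variables and the stability of the index,
\[
 \iota(a_r,p)=\iota(a,p_{y,r})=\iota(a,p).
\]
As $r\to0$, the multiplication by $a_r$ converges strongly to the multiplication by the definite matrix $a(y)$. Since $\|L_{a_r}^{-1}\|=\|L_a^{-1}\|$, we also have $L_{a_r}^{-1}\to L_{a(y)}^{-1}$ strongly. Because $\Pp p$ is compact, \eqref{E:e} shows that $e(a_r,p)\to e(a(y),p)$ in norm. Hence
\[
 \iota(a,p)=\iota(a(y),p)\qquad\text{for almost every }y .
\]
The constant symmetric matrices of determinant $1$ form two connected components, those of $\Id$ and of $-\Id$. Clearly $\iota(\Id,p)=0$, so it remains to show that $\iota(-\Id,p)\ne0$.

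In complex notation, $T_{\Id}\nabla u=\bar\partial u\,(1,-i)^\top$ and $T_{-\Id}\nabla u=\partial u\,(1,i)^\top$. Thus $\iota(-\Id,p)$ is the index of $pSp$ on the range of $p$, where $S$ is the unitary operator with $S\partial u=\bar\partial u$. By the conformal invariance of the $L^2$ norm of $1$-forms, we may regard $S$ as a map from $(1,0)$-forms to $(0,1)$-forms on $S^2$. On the $H^1$ sections of $\mathcal E$,
\[
 (pSp)(p\,\partial\, p)=p\,\bar\partial\, p-pS(\Id-p)\,\partial\, p .
\]
The last term is compact from $H^1$ to $L^2$, because $(\Id-p)\,\partial\, p$ is an operator of order zero. By the Riemann--Roch theorem, the Cauchy--Riemann operator $p\,\bar\partial\, p$ on $\mathcal E$ has index $1+\deg\mathcal E$. The operator $p\,\partial\, p$ is conjugate to a Cauchy--Riemann operator on $\overline{\mathcal E}$ and has index $1-\deg\mathcal E$. Hence $\iota(-\Id,p)=2\deg\mathcal E\ne0$.
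\end{proof}

\subsection{Proof of Theorem~\ref{T:BV}}
Let $x_0=0$, and suppose that $L_\sigma$ is Fredholm.

\emph{Step 1. Reduction to Cartesian coordinates.}
Let $x=\Phi(y)$ be the given coordinates, with $\Phi(0)=0$, and let $\Psi=\Phi\circ D\Phi(0)^{-1}$. Then $D\Psi(0)=\Id$, and near $0$ the derivatives of $\sigma\circ\Psi$ along a fixed subspace of dimension $d-2$ are measures. Choose $\varphi\in C_0^\infty(\R^d)$ equal to $1$ near $0$ and put
\[
 \Psi_t(x)=x+\varphi(x/t)\,(\Psi(x)-x).
\]
As $t\to0$, $D\Psi_t\to\Id$ uniformly. So for small $t$ the map $\Psi_t$ is a diffeomorphism of $\R^d$, and $W_t\nabla u=\nabla(u\circ\Psi_t)$ defines an automorphism of $\GG$. A change of variables shows that $W_t^*L_{\sigma\circ\Psi_t}W_t\to L_\sigma$ in norm. Hence $L_{\sigma\circ\Psi_t}$ is Fredholm for small $t$. After replacing $\sigma$ by $\sigma\circ\Psi_t$ and rotating, we may assume that
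\[
 \nu=|\partial_3\sigma|+\dots+|\partial_d\sigma|
\]
is a finite measure on a ball $U$ centered at $0\in\Gamma$. By Lemma~\ref{L:local} we may also assume that \eqref{E:local} holds in a neighborhood of $\overline U$. As $\ker L_\sigma$ has finite dimension, we can take $U$ so small that no nonzero element of this kernel vanishes outside $U$.

\emph{Step 2. Reduction to an invertible operator.}
Let $b=\sigma$ in $U$ and $b=\sigma+it$ outside $U$. For small $t>0$, $L_b$ is Fredholm of index zero. If $L_bE=0$, the imaginary part of $\int b|E|^2dx=0$ shows that $E$ vanishes outside $U$. Then $L_\sigma E=0$, and so $E=0$. Thus $L_b$ and $M_b$ are invertible.

The operator $M_b$ is bounded on $L^q$ for $1<q<\infty$. By \v Sne\u\i berg's theorem, an operator that is bounded on this scale and invertible on $L^2$ is invertible on $L^q$ for $q$ near $2$, and the inverses agree on $L^2\cap L^q$; see \cite{Sneiberg} and \cite[Theorem 8.1]{KMM}. We fix such a $q>2$. For the rescaled coefficients $b_{x,r}=b(x+r\,\cdot)$, the norms of $M_{b_{x,r}}^{-1}$ on $L^2$ and on $L^q$ do not depend on $x$ and $r$.

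\emph{Step 3. The sign of the medium at scale $r$.}
Fix a real $F\in\GG$ with $\|F\|=1$ and define
\[
 m(x,r)=\operatorname{Re}\int (L_{b_{x,r}}^{-1}F)\cdot F\,dy .
\]
This is the quadratic form of $L_b^{-1}$ evaluated at a translate and dilate of $F$, so it is continuous in $x$. Let $x\in U$ be a Lebesgue point of $\sigma$, and let $|x_r-x|\le\sqrt d\,r$. Then $b_{x_r,r}\to\sigma(x)$ boundedly and in $L^1_{\rm loc}$. Hence $L_{b_{x_r,r}}^{-1}\to\sigma(x)\Id$ strongly, and
\begin{equation}\label{E:m}
 m(x_r,r)\to\sigma(x)\qquad\text{as }r\to0 .
\end{equation}

Let $Q\subset U$ be a closed cube centered at $0$. We claim that there is an integer $N$ such that
\begin{equation}\label{E:mass}
 x\in Q,\quad r<N^{-2},\quad m(x,r)=0\quad\Longrightarrow\quad\nu\big(B(x,Nr)\cap U\big)\ge r^{d-1}/N .
\end{equation}
Otherwise there are $x_n\in Q$ and $r_n<n^{-2}$ with $m(x_n,r_n)=0$ and $\nu(B(x_n,nr_n)\cap U)<r_n^{d-1}/n$. Put $b_n=b_{x_n,r_n}$. For large $n$ we have $b_n=\pm1$ on $B(0,n)$, and the total variation of $\partial_jb_n$, $j\ge3$, on this ball is less than $1/n$. So Lemmas~\ref{L:H} and~\ref{L:dual} apply. By Proposition~\ref{P:index}, the block $a'$ of the limit has the same sign at almost all points. By Lemma~\ref{L:H}(iii), so does $a$. With the real field $E=L_a^{-1}F\ne0$ we obtain the contradiction
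\[
 0=\lim m(x_n,r_n)=\int E\cdot F\,dx=\int E\cdot aE\,dx\ne0 .
\]

\emph{Step 4. Bounded variation in all directions.}
Divide $Q$ into closed cubes of equal side $r<N^{-2}$, and call such a cube \emph{bad} if it contains a zero of $m(\cdot,r)$. Choose one zero in each bad cube. The balls of radius $Nr$ around these zeros have overlap at most $CN^d$. By \eqref{E:mass}, the number of bad cubes is at most $CN^{d+1}\nu(U)\,r^{1-d}$.

Let $\sigma_r=0$ on the bad cubes and $\sigma_r=\operatorname{sign}m(\cdot,r)$ on the others. By the continuity of $m$, this function jumps only across faces of bad cubes. Its total variation in the interior of $Q$ is therefore bounded independently of $r$. By \eqref{E:m}, $\sigma_r\to\sigma$ almost everywhere. Hence $\sigma$ has bounded variation in the interior of $Q$, and it is constant there by Lemma~\ref{L:flat}. This contradicts $0\in\Gamma$. \qed

\section{Dimension of the interface}\label{S:dim}

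\subsection{The lower bound}

\begin{theorem}\label{T:dim}
For each $d\ge2$ and $\gamma>0$ there is $s>d-1$ with the following property. If $\Omega\subset\R^d$ is bounded and measurable and $\gamma(\Omega)\ge\gamma$, then for every neighborhood $U$ of a point of $\Gamma$ the set $\partial_e\Omega\cap U$ has positive $s$-dimensional Hausdorff measure.

In particular, if $\partial\Omega$ has Hausdorff dimension $d-1$ near one point of $\Gamma$, then $\frac12\in\Sess(A_0)$.
\end{theorem}

In the proof all cubes are closed and parallel to the axes. We denote by $\ell(Q)$ the side of $Q$ and by $3Q$ the concentric cube of side $3\ell(Q)$. A cube is \emph{balanced} if $\int_Q\sigma\,dx=0$. A family of cubes is \emph{separated} if the cubes $3Q$ are pairwise disjoint.

\begin{lemma}\label{L:cubes}
There is $n_0=n_0(d,\gamma)$ such that the following holds for all integers $n\ge n_0$, with $\rho=1/n$. Let $\sigma:Q\to\{\pm1\}$ satisfy \eqref{E:local} in the interior of a balanced cube $Q$ of side $1$. Then $Q$ contains a finite separated family $\FF$ of balanced cubes such that either
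\begin{itemize}
\item[(a)] all cubes of $\FF$ have side $\rho$, and their number is at least $2\rho^{1-d}$, or
\item[(b)] all cubes of $\FF$ have side at most $\rho$, and their total volume is at least $\rho^{1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that there is no such family for some $n$ and $\sigma$. Divide $Q$ into $n^d$ cubes of side $\rho$. On each of them let $\tilde\sigma$ be a value that $\sigma$ takes on at least half of the cube.

Let $x$ be a Lebesgue point of $\sigma$ in the interior of a cube $R$ of this grid, with $\sigma(x)\ne\tilde\sigma(x)$. The proportion of $\{\sigma=\sigma(x)\}$ in the cube $x+t(R-x)$ tends to $1$ as $t\to0$ and is at most $\frac12$ for $t=1$. So one of these cubes is balanced. Apply Vitali's covering lemma to the triples of the balanced cubes found in this way. It gives a countable separated family whose $15$-fold dilates cover almost all of $\{\sigma\ne\tilde\sigma\}$. Since (b) fails for every finite subfamily,
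\[
 \|\sigma-\tilde\sigma\|_{L^1(Q)}\le2\cdot15^d\rho^{1/2}.
\]

If $\tilde\sigma$ has opposite values on two grid cubes with a common face, then sliding one onto the other produces a balanced cube of side $\rho$. From $N$ such faces we get a separated family of at least $c_dN$ balanced cubes. Since (a) fails, $N\le C_d\rho^{1-d}$. Hence the total variation of $\tilde\sigma$ in the interior of $Q$ is bounded in terms of $d$ alone.

If this happened for a sequence $n\to\infty$, a subsequence of the corresponding functions $\tilde\sigma$, and hence of the functions $\sigma$, would converge in $L^1(Q)$ to a function of bounded variation. The limit would take the values $\pm1$, have mean zero and satisfy \eqref{E:local}. This contradicts Lemma~\ref{L:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dim}]
Fix $n\ge\max(n_0,16)$ so large that $\rho=1/n$ satisfies $(3\rho)^d\le\frac12\rho^{1/2}$, and put
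\[
 s=d-1+\frac{\log2}{\log n}\le d-\frac34 .
\]
By Lemma~\ref{L:local} we may assume that $U$ is a ball in which \eqref{E:local} holds. Sliding a small cube from a density point of $\Omega$ to a density point of its complement, we find a balanced cube $Q_0\subset U$. Suppose that $\partial_e\Omega\cap Q_0$ has zero $s$-dimensional measure. Cover it by countably many sets $K_i$ of diameters $\delta_i>0$ with $\sum\delta_i^s\le(\rho\,\ell(Q_0))^s$. For a cube $Q$ put
\[
 w(Q)=\sum_{K_i\cap Q\ne\emptyset}\delta_i^s ,
\]
and call $Q$ \emph{light} if $w(Q)\le(\rho\,\ell(Q))^s$. Thus $Q_0$ is light.

We claim that every light balanced cube $Q\subset Q_0$ contains a light balanced cube of side at most $\rho\,\ell(Q)$. By scaling, let $\ell(Q)=1$. Then $\delta_i\le\rho$ whenever $K_i$ meets $Q$. Take the family $\FF$ of Lemma~\ref{L:cubes} and discard each cube $Q'$ that meets some $K_i$ with $\delta_i>\ell(Q')$. Let $\FF'$ be the remaining family.

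In case (a) nothing is discarded, and $\sum_{\FF'}\ell(Q')^s\ge2\rho^{s+1-d}=1$. In case (b), the cubes discarded because of $K_i$ lie in one cube of side $3\delta_i$. The total discarded volume is therefore at most
\[
 3^d\sum_{K_i\cap Q\ne\emptyset}\delta_i^d\le3^d\rho^{d-s}w(Q)\le(3\rho)^d\le\tfrac12\rho^{1/2},
\]
and $\sum_{\FF'}\ell(Q')^s\ge\frac12\rho^{s-d+1/2}\ge\frac12\rho^{-1/4}\ge1$.

A set $K_i$ that meets $Q'\in\FF'$ is contained in $3Q'$, so it meets no other cube of $\FF'$. In both cases we conclude that
\[
 \sum_{Q'\in\FF'}w(Q')\le w(Q)\le\rho^s\le\sum_{Q'\in\FF'}(\rho\,\ell(Q'))^s .
\]
Hence some $Q'\in\FF'$ is light, as claimed.

We obtain nested light balanced cubes $Q_j$ shrinking to a point $x$. As they are balanced, $\Omega$ has neither density $0$ nor density $1$ at $x$. So $x\in K_i$ for some $i$, and $\delta_i^s\le w(Q_j)\to0$. This is impossible.
\end{proof}

\subsection{Optimality}
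The next result shows that $d-1$ is the exact threshold in Theorem~\ref{T:dim} for $d\ge3$. It also shows that for $d=3$ the assumption on one derivative in Theorem~\ref{T:BV} cannot be dropped.

\begin{theorem}\label{T:example}
Let $d\ge3$ and $s>d-1$. There is a nonempty bounded open set $\Omega\subset\R^d$ such that $\partial\Omega$ has Hausdorff dimension at most $s$ and $\frac12\Id-A_0$ is invertible.
\end{theorem}

In the proof all functions are real. Let $B$ be the unit ball. For a ball $B'$ and $u\in H^{1/2}(\partial B')$, let $\mathcal D_{B'}(u)$ be the Dirichlet integral of the harmonic extension of $u$ to $B'$. The hypothesis $d\ge3$ enters through the following inequality, in which the constant $1$ is essential.

\begin{lemma}\label{L:shell}
Let $d\ge3$. For every ball $B'$ and every $u\in H^1(2B'\setminus\overline{B'})$,
\[
 \mathcal D_{B'}(u)\le\int_{2B'\setminus B'}|\nabla u|^2dx .
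\]
\end{lemma}
\begin{proof}
Let $B'=B$ and expand in spherical harmonics. For a normalized harmonic of degree $l$ on $\partial B$, the left side equals $l$, so only $l\ge1$ matters. Put $j=l+d-2$ and $t=2^{-l-j}$. The right side is minimized by the harmonic function with vanishing normal derivative on $\partial(2B)$. Its radial part is $(jt\,r^l+l\,r^{-j})/(jt+l)$, and its energy is $lj(1-t)/(l+jt)$. This is at least $l$ if and only if $2jt\le d-2$, which holds because $2jt\le j2^{-j}\le\frac12$.
\end{proof}

Let $0<\theta<\frac1{20}$. Choose a maximal family of pairwise disjoint balls of the form $W_j=B(x_j,\theta t_j)$, where $x_j\in B$ and $t_j=1-|x_j|$. This family is locally finite in $B$, and by maximality the balls $3W_j$ cover $B$. Since $s>d-1$,
\[
 \sum_jt_j^s\le C_\theta\int_B(1-|x|)^{s-d}dx<\infty .
\]
For $0<\eta\le\frac12$ we put
\[
 r_j=\eta\theta t_j,\qquad B_j=B(x_j,r_j),\qquad G=B\setminus\bigcup_j\overline{B_j}.
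\]
The set $G$ is open, and it contains the pairwise disjoint shells $2B_j\setminus\overline{B_j}$.

\begin{lemma}\label{L:sample}
If $\theta=\theta(d)$ is small enough, then for each $\eta$ there is $\kappa\in(0,\frac14]$ such that
\[
 \int_G|\nabla h|^2dx\le(1-\kappa)\int_B|\nabla h|^2dx\qquad\text{for all harmonic }h\in H^1(B).
\]
\end{lemma}
\begin{proof}
The constants $C$ below depend only on $d$. By the interior estimates for harmonic functions, we have on $3W_j$
\[
 |\nabla h-\nabla h(x_j)|^2\le C\theta^2t_j^{-d}\int_{B(x_j,t_j/2)}|\nabla h|^2dx .
\]
The balls $B(x_j,t_j/2)$ have overlap at most $C\theta^{-d}$, because the $W_j$ are disjoint. Integrating over $3W_j$ and summing, we get
\[
 \int_B|\nabla h|^2dx\le C\sum_j|W_j|\,|\nabla h(x_j)|^2+C\theta^2\int_B|\nabla h|^2dx .
\]
For small $\theta$ the last term is absorbed. The mean value property gives $|W_j|\,|\nabla h(x_j)|^2\le\eta^{-d}\int_{B_j}|\nabla h|^2dx$, and the lemma follows with $\kappa=c_d\eta^d$.
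\end{proof}

We fix $\theta$ as in the lemma, and then $\eta$ so small that $\sum r_j^s<1$. Let $S_j(x)=x_j+r_jx$. Define $\CC$ as the class of functions $c\in L^\infty(B)$ with two properties:
\begin{itemize}
\item $\Div c\nabla:H^1_0(B)\to H^{-1}(B)$ is an isomorphism;
\item every solution $u\in H^1(B)$ of $\Div c\nabla u=0$ satisfies
\[
 0\le\int_Bc|\nabla u|^2dx\le(1-\kappa)\,\mathcal D_B(u).
\]
\end{itemize}
This class contains the constants in $(0,1-\kappa]$.

\begin{lemma}\label{L:step}
Let $c\in\CC$ and $0<\lambda\le1+\kappa$.
\begin{itemize}
\item[(i)] The function $c'$ equal to $1$ on $G$ and to $-\lambda\,c\circ S_j^{-1}$ on each $B_j$ belongs to $\CC$.
\item[(ii)] If $a=1$ outside $B$ and $a=-\lambda c$ in $B$, then $L_a$ is invertible.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\beta(u,v)=\int_Bc'\nabla u\cdot\nabla v\,dx$. Let $X_0\subset H^1_0(B)$ be the Hilbert sum of the spaces $H^1_0(B_j)$. Let $X_1$ be the space of all $u\in H^1(B)$ that satisfy $\Div c'\nabla u=0$ in each $B_j$. By scaling, the Dirichlet problems in the balls $B_j$ are well posed in the energy norm with the same constant. Hence $\beta$ defines an invertible operator on $X_0$, and $H^1(B)=X_0\oplus X_1$ is a topological direct sum, orthogonal for $\beta$.

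For $u\in X_1$ we have $\int_{B_j}|\nabla u|^2dx\le C\mathcal D_{B_j}(u)$, and Lemma~\ref{L:shell} gives $\sum_j\mathcal D_{B_j}(u)\le\int_G|\nabla u|^2dx$. Thus the energy of $u$ on $G$ controls its energy on $B$. Since $c\in\CC$ and $\lambda(1-\kappa)\le1-\kappa^2$, we also obtain
\begin{equation}\label{E:coercive}
 \kappa^2\int_G|\nabla u|^2dx\le\beta(u,u)\le\int_G|\nabla u|^2dx\qquad\text{for }u\in X_1 .
\end{equation}
So $\beta$ is coercive on $X_1\cap H^1_0(B)$, and the Dirichlet problem for $c'$ is well posed.

A solution $u$ of $\Div c'\nabla u=0$ in $B$ belongs to $X_1$, so $\beta(u,u)\ge0$. By coercivity, it minimizes $\beta(v,v)$ among the $v\in X_1$ with the same trace on $\partial B$. Let $h$ be the harmonic extension of this trace, and let $v$ be the component of $h$ in $X_1$. Then $v=h$ on $G$, and \eqref{E:coercive} and Lemma~\ref{L:sample} give
\[
 \beta(u,u)\le\beta(v,v)\le\int_G|\nabla h|^2dx\le(1-\kappa)\,\mathcal D_B(u).
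\]

(ii) Decompose the energy space on $\R^d$ in the same way into $H^1_0(B)$ and the space of functions that solve the equation in $B$. The form $\int a\nabla u\cdot\nabla v\,dx$ is invertible on the first summand. It is coercive on the second, because \eqref{E:coercive} holds there with $\R^d\setminus B$ in place of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:example}]
Call $S_{j_1}\cdots S_{j_n}(B)$ a ball of generation $n$ and $S_{j_1}\cdots S_{j_n}(G)$ a cell of generation $n$. For $n=0$ these are $B$ and $G$. Let $\Omega$ be the union of the cells of even generation. It is open, and $\sigma=(-1)^{n+1}$ on the cells of generation $n$.

A point of $\partial\Omega$ lies in $\overline B$ and in no cell. It therefore lies on one of countably many spheres, or in the set $Z$ of points that belong to a ball of every generation. The $s$-th powers of the radii of the balls of generation $n$ add up to $(\sum r_j^s)^n$, which tends to zero. Hence $Z$ has zero $s$-dimensional measure, and $\partial\Omega$ has dimension at most $s$.

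Let $\sigma_N=\frac12(-1)^{N+1}$ on the balls of generation $N$, and $\sigma_N=\sigma$ elsewhere. Let $z\in\R$ with $|z|\le\kappa/3$, so that $(1+|z|)/(1-|z|)\le1+\kappa$. For $0\le n\le N$, let $c_n$ be the function
\[
 \frac{\sigma_N+z}{(-1)^{n+1}+z}
\]
on a ball of generation $n$, rescaled to $B$. It does not depend on the choice of the ball. The function $c_N$ is a constant in $(0,\frac34]$, so $c_N\in\CC$. For $n<N$, $c_n$ is obtained from $c_{n+1}$ as in Lemma~\ref{L:step}(i), with $\lambda=\big((1+z)/(1-z)\big)^{\pm1}$. Hence $c_0\in\CC$. By Lemma~\ref{L:step}(ii), the operator $L_{\sigma_N+z}=L_{\sigma_N}+z\Id$ is invertible.

Thus the selfadjoint operator $L_{\sigma_N}$ has no spectrum in $[-\kappa/3,\kappa/3]$, and
\[
 \|L_{\sigma_N}E\|\ge\tfrac\kappa3\|E\|\qquad\text{for all }E\in\GG\text{ and all }N .
\]
The balls of generation $N$ have total volume at most $\eta^{dN}|B|$, so $L_{\sigma_N}\to L_\sigma$ strongly. The inequality passes to the limit. Hence $L_\sigma$ is invertible, and so is $\frac12\Id-A_0$.
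\end{proof}

\subsection{The electromagnetic problem}
We return to the Maxwell system in $\R^3$.

\begin{corollary}\label{C:Maxwell}
\mbox{}
\begin{itemize}
\item[(i)] Let $\Omega\subset\R^3$ be as in Corollary~\ref{C:3D}, or let $\partial\Omega$ have Hausdorff dimension $2$ near one point of $\Gamma$. If $\epsilon_r=-1$ or $\mu_r=-1$, then the VIE \eqref{E:VIE} is not Fredholm in $L^2(\Omega)^6$ for any $k\in\C$.
\item[(ii)] For every $s>2$ there is a nonempty bounded open set $\Omega\subset\R^3$, with boundary of Hausdorff dimension at most $s$, such that the VIE \eqref{E:VIE} with $\epsilon_r=\mu_r=-1$ is Fredholm of index zero for all $k\in\C$ and invertible for all $k$ outside a discrete set.
\end{itemize}
\end{corollary}
\begin{proof}
In (i), one of the diagonal entries of the matrix in \eqref{E:diag} is $\Id-2A_0$, which is not Fredholm by Corollary~\ref{C:3D} or Theorem~\ref{T:dim}. In (ii), take the set of Theorem~\ref{T:example}. The matrix in \eqref{E:diag} is then invertible and $K(0)=0$, so the assertion follows from the analytic Fredholm theorem.
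\end{proof}

\end{document}
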